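\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}[1][Proof.]{\par\noindent\textit{#1}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
\textbf{\Large Time-Uniform Convergence of the Allen-Cahn Equation\\[2pt] to the Mean Curvature Flow with Contact Angle}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the sharp interface limit of the Allen-Cahn equation with a wall energy in a smooth bounded domain $\Omega\subseteq\R^N$, $N\geq2$, on the whole time interval $[0,\infty)$. For every contact angle we show that the diffuse interface stays forever between two level set mean curvature flows whose contact angles and initial levels differ from the given ones by $\Oc(\eps|\log\eps|)$. We deduce that $\Omega$ has at most countably many exceptional angles. For every other angle the level set solution converges as $t\to\infty$ for all continuous initial data, and for generic initial interfaces the sharp interface limit is uniform in $t\in[0,\infty)$. In particular the limits $\eps\to0$ and $t\to\infty$ commute. For almost every angle and level we obtain an algebraic rate. We assume no regularity of the limit flow and no convexity or nondegeneracy of $\Omega$. An example shows that exceptional angles occur.
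\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} Primary 35K57; Secondary 35B25, 35B40, 35D40, 53E10.\\
\textbf{Key words:} Allen-Cahn equation, sharp interface limit, contact angle, level set flow, long-time behaviour

\tableofcontents

\section{Introduction}

Let $N\geq2$ and let $\Omega\subseteq\R^N$ be open, bounded and connected, with smooth boundary and outer unit normal $\nu$. Given $\eps>0$ and $\sigma\in(-1,1)$, we study solutions $u^\eps:\Ob\times[0,\infty)\to[-1,1]$ of
\begin{alignat}{2}
\partial_tu^\eps-\Delta u^\eps+\frac1{\eps^2}f'(u^\eps)&=0&\qquad&\text{in }\Omega\times(0,\infty),\label{AC1}\\
\eps\,\partial_\nu u^\eps&=\sigma F(u^\eps)&&\text{on }\partial\Omega\times(0,\infty),\label{AC2}\\
u^\eps|_{t=0}&=u_0^\eps&&\text{in }\Ob.\label{AC3}
\end{alignat}
Here $F:=\sqrt{2f}$ on $[-1,1]$, and the potential satisfies
\[
f\in C^\infty(\R),\qquad f(\pm1)=f'(\pm1)=0,\qquad f''(\pm1)>0,\qquad f>0\text{ in }(-1,1).
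\]
The equation goes back to Allen and Cahn \cite{AC}. Up to a factor in time it is the $L^2$-gradient flow of
\[
E_\eps(u)=\int_\Omega\frac\eps2|\nabla u|^2+\frac1\eps f(u)\,dx-\sigma\int_{\partial\Omega}\Psi(u)\,d\mathcal H^{N-1},\qquad\Psi(u):=\int_{-1}^uF.
\]
For the quartic potential $\Psi$ is the usual cubic wall energy, and $\sigma=0$ is the homogeneous Neumann condition. As $\eps\to0$ one expects an interface that moves by mean curvature and meets $\partial\Omega$ at the angle $\arccos\sigma$, measured inside the phase $+1$, cf.\ Owen, Sternberg \cite{OS}.

One group of rigorous results assumes that the limit flow is smooth. Abels and Moser \cite{AM1} carried the method of de Mottoni and Schatzman \cite{dMS} over to the $90^\circ$-contact angle in two dimensions and proved convergence in strong norms for short times. Moser \cite{Moser} treated higher dimensions, and Abels, Moser \cite{AM2} treated angles near $90^\circ$. Hensel and Moser \cite{HM} reached all angles for $N=2$ by a relative entropy method. Their rate is optimal for the wall energy used here.

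A second group allows singularities. In the whole space there are Evans, Soner, Souganidis \cite{ESS} and Ilmanen \cite{Ilm}. For $\sigma=0$, convergence to the level set flow is due to Katsoulakis, Kossioris, Reitich \cite{KKR} and Barles, Da Lio \cite{BDL}, and convergence to a Brakke flow is due to Mizuno, Tonegawa \cite{MT} and Kagaya \cite{Kag}. For other angles Hensel, Laux \cite{HL} and Marshall-Stevens, Takada, Tonegawa, Workman \cite{MTTW} obtain weak limits under additional hypotheses on the energy.

In all of these results the time interval is fixed before $\eps$ is sent to zero. Even where the limit flow is global, the convergence is only locally uniform in time, and the error estimates contain constants like $e^{CT}$. Hence they do not say whether mean curvature flow predicts the state in which the phase separation ends. This can fail, because a diffuse interface may drift along a family of equilibria of the limit problem, cf.\ Alikakos, Fusco, Kowalczyk \cite{AFK}. Moreover, a general domain can contain many singular or degenerate stationary interfaces, so it is not clear that the limit flow has a final state at all. For the level set equation, Ilmanen, Sternberg, Ziemer \cite{ISZ} studied equilibria of the Dirichlet problem. Convergence as $t\to\infty$ under the Neumann condition was shown by Giga, Ohnuma, Sato \cite{GOS} in cylinders and by Jang, Kwon, Mitake, Tran \cite{JKMT} for a sufficiently strong forcing term.

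Our aim is to justify the sharp interface limit on $[0,\infty)$ in every dimension and every smooth bounded domain. We write the initial interface as a level set $\{\varphi_0=a\}$ and denote by $\varphi^\sigma$ the level set solution with initial value $\varphi_0$ and contact angle $\arccos\sigma$. We prove the following.
\begin{enumerate}
\item For every $\sigma$, including $\sigma=0$, the transition layer of $u^\eps$ lies for all $t\geq0$ between the level sets $\{\varphi^{\sigma-\delta}=a+2\delta\}$ and $\{\varphi^{\sigma+\delta}=a-2\delta\}$. Here $\delta=C\eps|\log\eps|$, and $C$ depends neither on time nor on the flow (Theorem \ref{th_comp}).
\item There is an at most countable set $\Sigma\subseteq(-1,1)$, depending only on $\Omega$, such that for $\sigma\notin\Sigma$ the function $\varphi^\sigma(.,t)$ converges as $t\to\infty$ for every continuous $\varphi_0$ (Theorem \ref{th_long}).
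\item For $\sigma\notin\Sigma$ and generic $a$,
\[
\lim_{\eps\to0}\ \sup_{t\geq0}\,\|u^\eps(.,t)-\sign(\varphi^\sigma(.,t)-a)\|_{L^1(\Omega)}=0 .
\]
The rate is algebraic for almost every $(\sigma,a)$, and the final interface is a stable minimal hypersurface (Theorem \ref{th_conv}).
\end{enumerate}
The set $\Sigma$ cannot be omitted, see Proposition \ref{th_ex}.

The idea is that a small change of the contact angle can be traded for a small gain of velocity on the whole interface. If a phase is enlarged by balls whose radius is a strictly convex function of the centre, then its boundary gains outward speed at every point, however singular it is. The price is an error in the contact angle. Near $\partial\Omega$ the balls have to be deformed into convex bodies adapted to the angle, and the difficulty is to keep the gain during this deformation. The gain absorbs all errors of the diffuse interface, so no Gronwall argument is needed. Afterwards we use the approximation in the opposite direction. For fixed $\eps$ the Allen-Cahn solution becomes almost stationary, and it then serves as a barrier for the level set flows at all later times.

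Several ingredients have well-known predecessors. Barriers made from a truncated distance function come from \cite{ESS}, and quantitative versions past singularities were given by Nochetto, Verdi \cite{NV}. Enlargement by balls of variable radius is a device of Caffarelli \cite{Caf}. Test functions adapted to a contact angle appear in Barles \cite{Bar} and Ishii, Sato \cite{IS}. Generic convergence for order-preserving systems goes back to Hirsch \cite{Hir}, although we do not use his theory.

Our method relies on the comparison principle and on the form of the wall energy. Unlike \cite{AM1}, it does not give the profile of $u^\eps$ inside the layer. We also do not decide whether $0\notin\Sigma$ for a generic domain.

Section \ref{sec_pre} collects facts about the two equations. The barrier is constructed in Section \ref{sec_bar} and applied in Section \ref{sec_comp}. Section \ref{sec_long} treats the long-time behaviour of the level set flow. In Section \ref{sec_diff} we estimate the volume between the two enclosing flows, and Section \ref{sec_conv} contains the convergence result.

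\section{Preliminaries}\label{sec_pre}

\subsection{Notation}

We fix $\rho\in C^\infty(\R^N)$ that is negative in $\Omega$ and equals the signed distance to $\partial\Omega$ near $\partial\Omega$. There we set $\nu:=\nabla\rho$. For $K\subseteq\Ob\times[0,\infty)$ let $K_t:=\{x:(x,t)\in K\}$. The Lebesgue measure of a set $G$ is $|G|$.

We fix $\sigma_0\in(0,1)$ and put $\sigma_1:=(1+\sigma_0)/2$. Unless stated otherwise, constants depend only on $\Omega$, $f$ and $\sigma_0$. They never depend on time.

\subsection{The Allen-Cahn Equation}

The function $F$ is smooth on $[-1,1]$ with $F'(1)<0<F'(-1)$. The optimal profile $\theta_0:\R\to(-1,1)$ solves $\theta_0'=F(\theta_0)$, $\theta_0(0)=0$. Both $\theta_0'(z)$ and $1-|\theta_0(z)|$ lie between $ce^{-C|z|}$ and $Ce^{-c|z|}$.

We use the following facts from standard parabolic theory. For continuous initial values in $[-1,1]$, problem \eqref{AC1}--\eqref{AC3} has a unique continuous solution $u$, which is smooth on $\Ob\times(0,\infty)$. It is nondecreasing in the initial value and in $\sigma$, and on bounded time intervals it depends continuously on the initial value. For $t\geq1$ and $\eps\le1$ we have $|\nabla u|\leq C/\eps$. The orbit $\{u(.,t):t\geq1\}$ is precompact in $C^2(\Ob)$, and its accumulation points as $t\to\infty$ are stationary solutions. Since the wall energy is bounded, the energy identity gives
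\begin{equation}\label{eq_energy}
\sup_{t\geq0}P_\eps(u(.,t))+\int_0^\infty\!\!\int_\Omega\eps|\partial_tu|^2\leq 2P_\eps(u(.,0))+C,\qquad P_\eps(v):=\int_\Omega\frac\eps2|\nabla v|^2+\frac1\eps f(v).
\end{equation}

If $|u|<1$ initially, then this persists. The function $Z:=\eps\,\theta_0^{-1}(u)$ then satisfies
\begin{equation}\label{eq_Z}
\partial_tZ-\Delta Z=\frac{F'(u)}\eps\big(|\nabla Z|^2-1\big)\quad\text{in }\Ob\times(0,\infty),\qquad\partial_\nu Z=\sigma\quad\text{on }\partial\Omega\times(0,\infty).
\end{equation}

\subsection{Level Set Flow with Contact Angle}

The limit problem is
\begin{equation}\label{eq_LS}
\partial_t\varphi=|\nabla\varphi|\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|}\quad\text{in }\Omega,\qquad\partial_\nu\varphi=\sigma|\nabla\varphi|\quad\text{on }\partial\Omega,\qquad\varphi|_{t=0}=\varphi_0,
\end{equation}
where both the equation and the boundary condition are meant in the viscosity sense. Barles \cite{Bar} and Ishii, Sato \cite{IS} proved

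\begin{Theorem}\label{th_LS}
Let $|\sigma|<1$ and $\varphi_0\in C(\Ob)$. Then \eqref{eq_LS} has a unique solution $\varphi^\sigma\in C(\Ob\times[0,\infty))$. A bounded upper semicontinuous subsolution with initial values $\leq\varphi_0$ lies below every bounded lower semicontinuous supersolution with initial values $\geq\varphi_0$.
\end{Theorem}

We record the usual consequences. The map $\varphi_0\mapsto\varphi^\sigma$ is positively homogeneous and nonexpansive in the supremum norm. The function $-\varphi^\sigma$ solves \eqref{eq_LS} with $-\sigma$. Moreover, $\varphi^\sigma$ is nondecreasing in $\sigma$, and by stability of viscosity solutions $\varphi^{\sigma\pm\delta}\to\varphi^\sigma$ locally uniformly as $\delta\to0$.

\begin{Definition}\label{def_sub}\upshape
A closed set $K\subseteq\Ob\times[0,\infty)$ is a \emph{$\sigma$-subflow} if the following holds. Let $(x_0,t_0)\in K$ with $t_0>0$, and let $\psi$ be a $C^2$-function whose restriction to $K\cap\{t\leq t_0\}$ has a local minimum at $(x_0,t_0)$. Suppose that $x_0\in\Omega$, or that $\partial_\nu\psi>\sigma|\nabla\psi|$ at $(x_0,t_0)$. Then at this point
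\[
\partial_t\psi\leq\sum_{i=1}^{N-1}D_x^2\psi(e_i,e_i)\qquad\text{for some orthonormal }e_1,\dots,e_{N-1}\perp\nabla\psi.
\]
\end{Definition}

A $\sigma$-subflow is also a $\sigma'$-subflow for every $\sigma'\geq\sigma$.

\begin{Lemma}\label{th_sub}
\begin{enumerate}
\item For every $a\in\R$ the set $\{\varphi^\sigma\geq a\}$ is a $\sigma$-subflow.
\item Let $K$ be a $\sigma$-subflow and $(x_0,t_0)\in K$ with $t_0>0$. Then there are $(x_j,t_j)\in K$ with $t_j<t_0$, $t_j\to t_0$ and $|x_j-x_0|^2\leq4N(t_0-t_j)$.
\end{enumerate}
\end{Lemma}

\pf[Proof. Ad 1.] Let $\psi$ be as in Definition \ref{def_sub} and set
\[
\psi_j:=\psi+|x-x_0|^4+(t-t_0)^2+j(t-t_0)_+^3.
\]
Minimize $\psi_j+j^{-1}e^{j(a-\varphi^\sigma)}$ over a small compact neighbourhood of $(x_0,t_0)$ in $\Ob\times(0,\infty)$. The minimum is at most $\psi(x_0,t_0)+1/j$. Hence every accumulation point of the minimizers lies in $K\cap\{t\leq t_0\}$, where $K=\{\varphi^\sigma\ge a\}$, and therefore equals $(x_0,t_0)$.

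At a minimizer, $\varphi^\sigma$ is touched from above by $g\circ\psi_j$ for a smooth $g$ with $g'>0$. For large $j$ the boundary alternative in the definition of a subsolution is excluded by our assumption. Thus the asserted inequality holds for $\psi_j$ at the minimizer. Since $\partial_t\psi_j\geq\partial_t\psi+2(t-t_0)$, we can let $j\to\infty$.

\pf[Ad 2.] If the claim is false, then $\psi_0:=|x-x_0|^2+2N(t-t_0)$ has a strict local minimum on $K\cap\{t\leq t_0\}$ at $(x_0,t_0)$. For small $\iota>0$ the function $\psi:=\psi_0+\iota\rho$ has a local minimum on this set at a nearby point, with value $\leq0$. If that point lies over $\partial\Omega$, then $\psi_0\leq0$ there. So it is $(x_0,t_0)$, and $\nabla\psi=\iota\nu$. In every case Definition \ref{def_sub} applies and gives $2N\leq2(N-1)+C\iota$, a contradiction.\qed

\section{Construction of the Barrier}\label{sec_bar}

\subsection{A Family of Convex Bodies}

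Let $\Phi=\Phi(x,\zeta)$ be a $C^2$-function on an open subset of $\R^N\times\R^N$ with $\nabla_\zeta\Phi\neq0$. Let $n:=\nabla_\zeta\Phi/|\nabla_\zeta\Phi|$, and let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $n^\perp$. We define
\[
Q[\Phi]:=\frac1{|\nabla_\zeta\Phi|}\sum_{i=1}^{N-1}D^2\Phi(w_i,w_i),\qquad w_i:=\Big(e_i,-\frac{\nabla_x\Phi\cdot e_i}{|\nabla_\zeta\Phi|}\,n\Big)\in\R^{2N},
\]
where $D^2$ is the Hessian in $(x,\zeta)$. The vectors $w_i$ are tangent to the level set of $\Phi$. Hence $Q[\Phi]$ depends only on the oriented level set through the given point.

For balls, that is for $\Phi=|\zeta|-r(x)$, one finds $Q[\Phi]=-\sum_iD^2r(e_i,e_i)$. This is negative if $D^2r>0$. The next lemma keeps this sign and in addition prescribes the normal along the equator of the bodies at the wall.

\begin{Lemma}\label{th_body}
There are $c_0,d_0\in(0,1)$ and $R\geq1$ such that the following holds for every $|\sigma|\leq\sigma_1$. There are smooth convex bodies $W(x)$, depending smoothly on $x\in\Ob$, with $B_1(0)\subseteq W(x)\subseteq B_R(0)$. Let $S(x,.)$ be the signed distance to $\partial W(x)$, negative inside. Then $S$ extends smoothly to a neighbourhood of
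\[
\mathcal N:=\{(x,\zeta):x\in\Ob,\ |S(x,\zeta)|\leq d_0\}.
\]
The size of this neighbourhood and the $C^3$-norm of $S$ are controlled independently of $\sigma$. For $(x,\zeta)\in\mathcal N$ and $n:=\nabla_\zeta S(x,\zeta)$ we have:
\begin{enumerate}
\item $Q[S](x,\zeta)\leq-2c_0$.
\item Let $x\in\partial\Omega$. If $\zeta\cdot\nu(x)\geq-d_0$, then $n\cdot\nu(x)\geq-\sigma$. If $\zeta\cdot\nu(x)\leq d_0$, then $n\cdot\nu(x)\leq-\sigma$.
\end{enumerate}
\end{Lemma}

\pf[Proof. Step 1: The body at the wall.] Put $\vartheta_\sigma:=\arccos(-\sigma)$, $\vartheta_0:=\frac15\sqrt{1-\sigma_1^2}$ and
\[
\tilde\gamma(\vartheta):=\max\Big\{\max_{|\vartheta'|\leq\vartheta_0}|\cos(\vartheta-\vartheta')|,\ \tfrac12\cos(\vartheta-\vartheta_\sigma),\ \tfrac12\cos(\vartheta+\vartheta_\sigma)\Big\}.
\]
This function is even and $2\pi$-periodic, and $\sin\vartheta_0\leq\tilde\gamma\leq1$. It equals $1$ within distance $\vartheta_0$ of $0$ and of $\pi$. It equals $\frac12\cos(\vartheta-\vartheta_\sigma)$ within distance $\vartheta_0$ of $\pi/2$. In planar polar coordinates $r\tilde\gamma(\vartheta)$ is a maximum of linear functions, hence convex.

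Let $\gamma:=\tilde\gamma*J^4$, where $J$ is smooth, even and supported in $(-\vartheta_0/2,\vartheta_0/2)$ with $\int J^4=1$. Then $\gamma$ is smooth and even, $\sin\vartheta_0\leq\gamma\leq1$, and $r\gamma(\vartheta)$ is convex. Furthermore
\begin{equation}\label{eq_gamma}
\gamma=1\ \text{ on }[0,\tfrac{\vartheta_0}2]\cup[\pi-\tfrac{\vartheta_0}2,\pi],\qquad\gamma=\mathrm{const}\cdot\cos(\vartheta-\vartheta_\sigma)\ \text{ for }|\vartheta-\tfrac\pi2|\leq\tfrac{\vartheta_0}2.
\end{equation}
Set $m:=1-\gamma=(1-\tilde\gamma)*J^4\geq0$. The first two derivatives of $J^4$ are bounded by $CJ^2$. So the Cauchy-Schwarz inequality yields
\begin{equation}\label{eq_m}
|m'|+|m''|\leq C\sqrt m.
\end{equation}

\pf[Step 2: A cutoff function.] For every $\Lambda\geq1$ there is a smooth nondecreasing function $\xi:(-\infty,0]\to[0,1]$, supported as close to $0$ as we wish, with
\begin{equation}\label{eq_xi}
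\xi(0)=1,\qquad\xi''\geq\Lambda(\xi+\xi'^2).
\end{equation}
Indeed, let $g(r):=(1-e^{-\Lambda})\exp(4r/(r+r_0))$ for $-r_0<r\leq0$, and $g:=0$ for $r\leq-r_0$. Then $g''\geq8g/r_0^2$. For $\xi:=-\Lambda^{-1}\log(1-g)$ we obtain
\[
\xi''=\frac{g''}{\Lambda(1-g)}+\Lambda\xi'^2\geq\frac8{r_0^2}\,\xi+\Lambda\xi'^2,
\]
and it suffices to take $r_0^2\leq8/\Lambda$. The same formula extends $\xi$ smoothly to small $r>0$.

\pf[Step 3: The bodies.] For $x$ near $\partial\Omega$ let $\vartheta(x,\zeta)\in[0,\pi]$ be the angle between $\zeta$ and $\nu(x)$. Define $\mu(x,\zeta):=\xi(\rho(x))\,m(\vartheta(x,\zeta))$, and $\mu:=0$ away from $\partial\Omega$. With $\beta\in(0,1]$ to be chosen, let
\[
W(x):=\big\{\zeta:|\zeta|(1-\mu(x,\zeta))\leq e^{\beta|x|^2}\big\}.
\]
The function $|\zeta|\gamma(\vartheta)$ is convex on $\R^N$, since it arises by rotation from a convex planar function that is symmetric about the axis. As $1-\mu=(1-\xi)+\xi\gamma$, the set $W(x)$ is a smooth convex body. It satisfies $B_1(0)\subseteq W(x)\subseteq B_R(0)$ with $R$ independent of $\beta$ and $\xi$.

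By convexity, the angle between the outer normal $n$ of $W(x)$ and $\nu(x)$ is a nondecreasing function of $\vartheta$. By \eqref{eq_gamma} it equals $\vartheta$ on the two polar caps. Therefore
\begin{equation}\label{eq_transv}
1-(n\cdot\nu)^2\geq\sin^2(\vartheta_0/2)\qquad\text{wherever }m>0.
\end{equation}
If $x\in\partial\Omega$, then \eqref{eq_gamma} also shows that this angle equals $\vartheta_\sigma$ for $|\vartheta-\pi/2|\leq\vartheta_0/2$. Thus, on $\partial W(x)$,
\begin{equation}\label{eq_belt}
n\cdot\nu\geq-\sigma\ \text{ if }\vartheta\leq\tfrac{\pi+\vartheta_0}2,\qquad n\cdot\nu\leq-\sigma\ \text{ if }\vartheta\geq\tfrac{\pi-\vartheta_0}2.
\end{equation}

\pf[Step 4: The sign of $Q$.] The set $\{S=0\}$ is the zero set of
\[
\Phi:=\log|\zeta|+\log(1-\mu)-\beta|x|^2.
\]
In this step $c$ and $C$ are independent of $\beta$ and $\xi$. Put $B:=(\xi+\xi')\sqrt m$. By \eqref{eq_m} we have on $\{S=0\}$
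\[
c\leq|\nabla_\zeta\Phi|\leq C,\qquad|D^2_\zeta\Phi|\leq C,\qquad|\nabla_x\Phi|\leq C(B+\beta),\qquad|\nabla_x\nabla_\zeta\Phi|\leq CB.
\]
For every unit vector $e$, concavity of the logarithm and \eqref{eq_m} give
\[
D_x^2\Phi(e,e)\leq-2\beta-\frac{D_x^2\mu(e,e)}{1-\mu}\leq-2\beta-\xi''m\,(\nu\cdot e)^2+CB.
\]
Since $\sum_i(\nu\cdot e_i)^2=1-(n\cdot\nu)^2$, it follows from \eqref{eq_transv} that
\[
|\nabla_\zeta\Phi|\,Q[\Phi]\leq-2\beta-c\,\xi''m+C(B+B^2+\beta^2).
\]
First fix $\beta$ with $C\beta^2\leq\beta/2$. By Young's inequality, $C(B+B^2)\leq\beta/2+C_\beta(\xi+\xi'^2)m$. Then choose $\Lambda\geq C_\beta/c$ in \eqref{eq_xi}. We obtain $|\nabla_\zeta\Phi|\,Q[\Phi]\leq-\beta$. So $Q[S]=Q[\Phi]\leq-3c_0$ on $\{S=0\}$ for some $c_0\in(0,1)$.

Now $\beta$ and $\xi$ are fixed, and all derivatives of $\gamma$ are bounded independently of $\sigma$. This gives the uniform smoothness of $S$ near $\{S=0\}$, and Assertion 1 follows for small $d_0$. For Assertion 2 note that $n$ is the outer normal at $\hat\zeta:=\zeta-S(x,\zeta)n\in\partial W(x)$, where $|\hat\zeta|\geq1$ and $|\hat\zeta-\zeta|\leq d_0$. So \eqref{eq_belt} applies once $2d_0\leq\sin(\vartheta_0/2)$.\qed

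\subsection{Truncation and Wall Correction}\label{sec_h}

Let $A\geq1$ be a constant, $\eta:=A\eps|\log\eps|$ and $p:=4|\log\eps|$. We define $h:\R\to[-\infty,\infty)$ by $h(0)=0$ and, with $r:=(|s|/\eta-7)_+$,
\[
h'(s):=\begin{cases}(1-r^p)^{-1}&\text{for }-8\eta<s\leq0,\\ 1-r^p&\text{for }0\leq s\leq8\eta,\\ 0&\text{for }s\geq8\eta.\end{cases}
\]
Since $h(s)\to-\infty$ as $s\downarrow-8\eta$, we set $h:=-\infty$ on $(-\infty,-8\eta]$. Then $h(s)=s$ for $|s|\leq7\eta$, and $\max h=h(8\eta)\in[7\eta,8\eta]$. For small $\eps$ the function $h$ is $C^2$ on $(-8\eta,8\eta)$, and there
\begin{equation}\label{eq_h}
|h''|\leq\eps+\frac8{A\eps}\,\omega,\qquad\omega:=|h'-1|\max\{1,h'\}.
\end{equation}
Indeed, $|h''|=\frac p\eta r^{p-1}\max\{1,h'\}^2$ and $\omega=r^p\max\{1,h'\}^2$. For $r\geq\frac12$ this gives $|h''|\leq2p\omega/\eta$. For $r\leq\frac12$ it gives $|h''|\leq32\eps^{4\log2-1}\leq\eps$.

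Finally, fix a smooth function $b_0$ with $b_0(0)=0$, $b_0'(0)=1$, $0\leq b_0'\leq1$ and $b_0'=0$ on $(-\infty,-1]$. For $|\sigma|\leq\sigma_0$ and small $\eps$, the function $b:=\sigma\eta\,b_0(\rho/\eta)$ satisfies
\begin{equation}\label{eq_b}
|b|\leq\eta,\quad|\nabla b|\leq\sigma_0,\quad|\Delta b|\leq C/\eta\quad\text{in }\Ob,\qquad\partial_\nu b=\sigma\quad\text{on }\partial\Omega.
\end{equation}

\section{Time-Uniform Comparison Estimate}\label{sec_comp}

The following theorem holds for every angle and needs no information about the limit flow.

\begin{Theorem}\label{th_comp}
There are $k,C_*\geq1$ and $\delta_0>0$, depending only on $\Omega$, $f$ and $\sigma_0$, with the following property. Let $|\sigma|\leq\sigma_0$, $\eps\in(0,\frac12]$ and $C_*\eps|\log\eps|\leq\delta\leq\delta_0$. Let $\varphi_0:\Ob\to\R$ be $1$-Lipschitz, let $a\in\R$, and suppose that $u_0^\eps\in C(\Ob,[-1,1])$ satisfies
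\begin{equation}\label{eq_prep}
\pm u_0^\eps\geq1-\eps^k\qquad\text{on }\{\pm(\varphi_0-a)\geq\delta\}.
\end{equation}
Then the solution of \eqref{AC1}--\eqref{AC3} satisfies, for all $t\geq0$,
\begin{equation}\label{eq_comp}
\begin{aligned}
u^\eps(.,t)&\geq1-\eps&&\text{on }\{\varphi^{\sigma-\delta}(.,t)\geq a+2\delta\},\\
u^\eps(.,t)&\leq-1+\eps&&\text{on }\{\varphi^{\sigma+\delta}(.,t)\leq a-2\delta\}.
\end{aligned}
\end{equation}
Condition \eqref{eq_prep} holds for $u_0^\eps=\theta_0((\varphi_0-a)/\eps)$.
\end{Theorem}

We prove this by iterating an estimate on a time interval of length one whose conclusion is stronger than its hypothesis. Put
\[
\tau:=M\eta,\qquad M:=\max\{24/c_0,\,36/d_0\}.
\]
Let $W$ and $S$ be given by Lemma \ref{th_body} for the parameter $\sigma-C_1\tau$, where $C_1$ is chosen below. For $G\subseteq\Ob$ let
\[
\Uc(G):=\Ob\cap\bigcup_{x\in G}\big(x+\tau W(x)\big).
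\]

\begin{Theorem}\label{th_step}
Let $A$ and $C_1$ be sufficiently large constants, and let $\eps$ be sufficiently small. Let $|\sigma|\leq\sigma_0$, let $u$ solve \eqref{AC1}--\eqref{AC2} with $|u|<1$ on $\Ob\times[0,\infty)$, and set $Z:=\eps\theta_0^{-1}(u)$. Let $K$ be a $(\sigma-2C_1\tau)$-subflow. If $Z(.,0)\geq10\eta$ on $\Uc(K_0)$, then
\[
Z(.,t)\geq6\eta\quad\text{on }K_t\text{ for }t\in[0,1],\qquad Z(.,1)\geq11\eta\quad\text{on }\Uc(K_1).
\]
\end{Theorem}

\pf[Proof of Theorem \ref{th_comp}.] Truncating $u_0^\eps$ at $\pm(1-\iota)$ and letting $\iota\to0$, we may assume $|u_0^\eps|<1$. Note that $\eps$ is small if $\delta_0$ is small. We take $A$ so large that also $\theta_0(6\eta/\eps)\geq1-\eps$. Next we take $k$ so large that $1-\eps^k\geq\theta_0(10\eta/\eps)$. Finally we take $C_*$ so large that $\delta\geq\max\{2C_1,R\}\tau$ and $\theta_0(\delta/\eps)\geq1-\eps^k$.

The set $K:=\{\varphi^{\sigma-\delta}\geq a+2\delta\}$ is a $(\sigma-2C_1\tau)$-subflow by Lemma \ref{th_sub}, and $\Uc(K_0)\subseteq\{\varphi_0\geq a+\delta\}$. Theorem \ref{th_step} and induction give
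\begin{equation}\label{eq_ind}
Z(.,j)\geq10\eta\qquad\text{on }\Uc(K_j)\text{ for }j=0,1,2,\dots,
\end{equation}
and $Z\geq6\eta$ on $K$. This is the first line of \eqref{eq_comp}. The second line follows in the same way, after enlarging the constants, because $-u^\eps$ solves the problem with potential $f(-\,.)$ and parameter $-\sigma$.\qed

\subsection{Proof of Theorem \ref{th_step}}

Let $d(x,y):=\tau S(x,(y-x)/\tau)$ be the signed distance of $y$ to the boundary of $x+\tau W(x)$. With $h$ and $b$ from Section \ref{sec_h} we define
\[
s(x,y,t):=-d(x,y)-b(y)+9\eta(2t-1),\qquad Y(x,y,t):=b(y)+h(s(x,y,t))+5\eta t.
\]
We claim that
\begin{equation}\label{eq_claim}
Z(y,t)>Y(x,y,t)\qquad\text{for all }t\in[0,1],\ x\in K_t,\ y\in\Ob.
\end{equation}
This implies the theorem. For $y=x$ we have $d\leq-\tau\leq-18\eta$, hence $s\geq8\eta$ and $Y\geq6\eta$. For $t=1$ and $d\leq0$ we have $s\geq8\eta$ and $Y\geq11\eta$.

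At $t=0$ the claim holds. Indeed, if $Y>-\infty$, then $d<0$, and so $Z\geq10\eta>Y$. Suppose that \eqref{eq_claim} fails. By compactness there is a first time $t_0\in(0,1]$ at which it fails, say at $(x_0,y_0)$. By Lemma \ref{th_sub}, 2.\ and continuity,
\begin{equation}\label{eq_touch}
Z(y,t)\geq Y(x,y,t)\quad\text{for }t\leq t_0,\ x\in K_t,\ y\in\Ob,\quad\text{with equality at }(x_0,y_0,t_0).
\end{equation}
From now on all quantities are evaluated at this point unless arguments are shown. Let $s_0>-8\eta$ be the value of $s$ there. If $h'\neq1$, then $|s_0|>7\eta$, so $Z=Y$ has the sign of $s_0$ and $|Z|\geq\eta$. Since $\eta/\eps\to\infty$, we obtain for small $\eps$
\begin{equation}\label{eq_sign}
F'(u)\leq-c\quad\text{if }h'<1,\qquad F'(u)\geq c\quad\text{if }h'>1,
\end{equation}
with $c>0$ depending only on $f$. The constants $c$ and $C$ below are independent of $A$ and $C_1$.

\medskip
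\pf[Case 1: $s_0\geq8\eta$.] We have $h(s)\geq h(8\eta)-\frac p{2\eta}(s-s_0)^2$ for $s$ near $s_0$. If $s_0>8\eta$, then $h$ is even constant there. If $s_0=8\eta$, then $|d|\leq18\eta\leq d_0\tau/2$, so $s$ is smooth with bounded gradient. In both cases, near $(x_0,y_0,t_0)$,
\[
Y(x,y,t)\geq b(y)+h(8\eta)+5\eta t-\frac C{A\eps}\big(|x-x_0|^2+|y-y_0|^2+|t-t_0|^2\big).
\]
Hence $Z(.,t_0)-b+\frac C{A\eps}|.-y_0|^2$ has a local minimum on $\Ob$ at $y_0$. If $y_0\in\partial\Omega$, then its normal derivative vanishes there by \eqref{eq_Z} and \eqref{eq_b}. So in every case its gradient is zero and its Hessian is nonnegative. Thus $\nabla Z=\nabla b$ and $\Delta Z\geq-C/\eta-C/(A\eps)$.

Inserting $y=y_0$ and the points $(x_j,t_j)$ of Lemma \ref{th_sub}, 2.\ into \eqref{eq_touch} gives $\partial_tZ\leq5\eta+C/(A\eps)$. Together with \eqref{eq_Z} and \eqref{eq_sign} we get
\[
\frac{c(1-\sigma_0^2)}\eps\leq\partial_tZ-\Delta Z\leq5\eta+\frac C\eta+\frac C{A\eps}.
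\]
This is false for large $A$ and small $\eps$.

\medskip
\pf[Case 2: $|s_0|<8\eta$.] Now $h'>0$. For $\zeta:=(y_0-x_0)/\tau$ we have $|S(x_0,\zeta)|\leq18\eta/\tau\leq d_0/2$ and $|\zeta|\leq R+1$. So $d$ is smooth near $(x_0,y_0)$. With $n:=\nabla_\zeta S(x_0,\zeta)$,
\[
\nabla_yd=n,\qquad\nabla_xd=-n+\tau\nabla_xS,\qquad\nabla_yY=(1-h')\nabla b-h'n.
\]

\pf[The point $y_0$ is interior.] Suppose that $y_0\in\partial\Omega$. Since $x_0\in\Ob$ and $\partial\Omega$ is smooth, $\zeta\cdot\nu(y_0)\geq-C\tau\geq-d_0$. Also $(y_0,\zeta)\in\mathcal N$ and $|n-\nabla_\zeta S(y_0,\zeta)|\leq C\tau$. Hence Lemma \ref{th_body}, 2.\ gives $n\cdot\nu(y_0)\geq-\sigma+C_1\tau-C\tau$. For large $C_1$ it follows that
\[
\nu\cdot\nabla_y(Z-Y)=h'\,(\sigma+n\cdot\nu)>0.
\]
This is impossible at a minimum over $\Ob$. So $y_0\in\Omega$ and $\nabla Z=\nabla_yY$.

\pf[Lower bound for $\partial_tZ-\Delta Z$.] By \eqref{eq_b} we have $|\nabla Z|\leq1-(1-\sigma_0)(1-h')$ if $h'\leq1$, and $|\nabla Z|\geq1+(1-\sigma_0)(h'-1)$ if $h'\geq1$. With \eqref{eq_Z}, \eqref{eq_sign} and $\omega$ from \eqref{eq_h} this yields
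\begin{equation}\label{eq_lower}
\partial_tZ-\Delta Z\geq\frac c\eps\,\omega.
\end{equation}

\pf[Upper bound for $\partial_tZ-\Delta Z$.] Let $\tilde n:=-\nabla_xd/|\nabla_xd|=n+\Oc(\tau)$. Let $T$ be the rotation that maps $\tilde n$ to $n$ and fixes all vectors orthogonal to both. Let $e_1,\dots,e_{N-1}$ be an orthonormal basis of $n^\perp$. Then
\begin{equation}\label{eq_frame}
\tilde e_i:=T^{-1}e_i=e_i-\frac{\tilde n\cdot e_i}{1+n\cdot\tilde n}(n+\tilde n)=e_i+\tau(\nabla_xS\cdot e_i)\,n+\Oc(\tau^2)
\end{equation}
is an orthonormal basis of $\tilde n^\perp$. We set $y(x):=y_0+T(x-x_0)$ and
\[
\psi(x,t):=Z(y(x),t)-Y(x,y(x),t).
\]
By \eqref{eq_touch}, $\psi$ has a local minimum on $K\cap\{t\leq t_0\}$ at $(x_0,t_0)$. Its gradient there is $h'\nabla_xd$, which is a positive multiple of $-\tilde n$.

If $x_0\in\partial\Omega$, then $\zeta\cdot\nu(x_0)\leq C\tau\leq d_0$. So for large $C_1$, Lemma \ref{th_body}, 2.\ gives
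\[
\frac{\partial_\nu\psi}{|\nabla\psi|}=-\tilde n\cdot\nu(x_0)\geq\sigma-C_1\tau-C\tau>\sigma-2C_1\tau.
\]
Thus Definition \ref{def_sub} applies whether or not $x_0$ lies on $\partial\Omega$. With $v_i:=(\tilde e_i,e_i)\in\R^{2N}$ it reads
\[
\partial_tZ-\partial_tY\leq\sum_{i=1}^{N-1}\big[D^2Z(e_i,e_i)-D^2Y(v_i,v_i)\big],
\]
where $D^2Y$ is the Hessian in $(x,y)$. Since $y_0$ is an interior minimum, we also have $0\leq D^2Z(n,n)-D^2Y(v_N,v_N)$ for $v_N:=(0,n)$. Adding the two inequalities gives
\begin{equation}\label{eq_sum}
\partial_tZ-\Delta Z\leq\partial_tY-\sum_{i=1}^ND^2Y(v_i,v_i).
\end{equation}

The derivative of $d$ along $v_i$ is $0$ for $i<N$ and $1$ for $i=N$. Moreover $D^2d(v_N,v_N)=0$, because $d(x_0,.)$ is a distance function. By \eqref{eq_frame} we have $(\tilde e_i,(e_i-\tilde e_i)/\tau)=w_i+\Oc(\tau)$, with the vectors $w_i$ from the definition of $Q[S]$. Hence Lemma \ref{th_body}, 1.\ yields
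\[
\sum_{i=1}^ND^2d(v_i,v_i)=\tau\,Q[S](x_0,\zeta)+\Oc(\tau^2)\leq-c_0\tau\leq-24\eta.
\]
Consequently
\[
\sum_{i=1}^ND^2Y(v_i,v_i)\geq(1-h')\Delta b+24\eta h'+h''\,|n+\nabla b|^2.
\]
We insert this and $\partial_tY=18\eta h'+5\eta$ into \eqref{eq_sum}. By \eqref{eq_h} and \eqref{eq_b},
\[
\partial_tZ-\Delta Z\leq5\eta-6\eta h'+\frac C\eta|1-h'|+4|h''|\leq-\eta+4\eps+\Big(6\eta+\frac C\eta+\frac{32}{A\eps}\Big)\omega.
\]
For large $A$ and small $\eps$ the bracket is less than $c/\eps$, and $-\eta+4\eps<0$. This contradicts \eqref{eq_lower}. Hence \eqref{eq_claim} holds, and Theorem \ref{th_step} is proved.\qed

\section{Long-Time Behaviour of the Limit Problem}\label{sec_long}

The statements of this section and the next concern only the level set flow. The Allen-Cahn equation is a tool in their proofs, and there we take $f(u)=\frac18(1-u^2)^2$. We apply Section \ref{sec_comp} with $\sigma_1$ in place of $\sigma_0$. For small $\delta$ let $\eps\in(0,\frac12]$ be determined by $\delta=C_*\eps|\log\eps|$. We write $u[\sigma,a,\delta]$ for the solution with this $\eps$, parameter $\sigma$ and initial value $\theta_0((\varphi_0-a)/\eps)$.

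The next lemma compares two flows at \emph{different} times.

\begin{Lemma}\label{th_times}
There are $q\geq1$ and $\delta_1>0$, depending only on $\Omega$ and $\sigma_0$, such that for every $1$-Lipschitz $\varphi_0$, every $|\sigma|\leq\sigma_1$ and every $\delta\in(0,\delta_1]$
\[
\varphi^{\sigma-\delta}(x,t)\leq\varphi^{\sigma+\delta}(x,t')+4\delta\qquad\text{for all }x\in\Ob\text{ and }t,t'\geq\delta^{-q}.
\]
\end{Lemma}

\pf Let $a\in\R$, $u:=u[\sigma,a,\delta]$ and $Z:=\eps\theta_0^{-1}(u)$. Put
\[
K:=\{\varphi^{\sigma-\delta}\geq a+2\delta\},\qquad L:=\{\varphi^{\sigma+\delta}\leq a-2\delta\}.
\]
Choose $k'$ such that $\theta_0(z/\eps)-\theta_0((z-\eta)/\eps)\geq\eps^{k'}$ for $|z|\leq12\eta$.

Since $P_\eps(u(.,0))\leq C/\eps$, estimate \eqref{eq_energy} gives $\int_0^\infty\!\int_\Omega|\partial_tu|^2\leq C\eps^{-2}$. So for any $q'\geq1$ there is an integer $j\in[1,\eps^{-q'}]$ with $\int_j^{j+1}\!\int_\Omega|\partial_tu|^2\leq C\eps^{q'-2}$. For $t\in[0,1]$ the function $w:=u(.,j+t)-u(.,j)$ satisfies $|\nabla w|\leq C/\eps$. Therefore
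\[
\|w\|_{L^\infty}^{N+2}\leq C\eps^{-N}\|w\|_{L^2}^2\leq C\eps^{q'-N-2}.
\]
We fix $q'$ so large that $\|w\|_{L^\infty}\leq\eps^{k'}$ for small $\eps$. Then, for $t\in[0,1]$ and $|z|\leq11\eta$,
\begin{equation}\label{eq_freeze}
Z(x,j+t)\geq z\quad\text{implies}\quad Z(x,j)\geq z-\eta.
\end{equation}

We claim that $Z(.,j)\geq10\eta$ on $\Uc(K_i)$ for every integer $i\geq j$. For $i=j$ this is \eqref{eq_ind}. If it holds for $i$, we apply Theorem \ref{th_step} to the solution $u(.,j+.)$ and the subflow $(K_{i+t})_{t\geq0}$. We get $Z(.,j+1)\geq11\eta$ on $\Uc(K_{i+1})$, and \eqref{eq_freeze} gives the claim for $i+1$.

The same application gives $Z(.,j+t)\geq6\eta$ on $K_{i+t}$ for $t\in[0,1]$. By \eqref{eq_freeze}, $Z(.,j)>0$ on $K_t$ for all $t\geq j$. Symmetrically, $Z(.,j)<0$ on $L_{t'}$ for all $t'\geq j$. Since $\eps\geq\delta^2$ for small $\delta$, we conclude that $K_t\cap L_{t'}=\emptyset$ for all $t,t'\geq\delta^{-2q'}$. As $a$ was arbitrary, the lemma follows with $q:=2q'$.\qed

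\begin{Theorem}\label{th_long}
There is an at most countable set $\Sigma\subseteq(-1,1)$, depending only on $\Omega$, such that the following holds.
\begin{enumerate}
\item If $\sigma\notin\Sigma$ and $\varphi_0\in C(\Ob)$, then $\varphi^\sigma(.,t)$ converges almost everywhere and in $L^1(\Omega)$ to a function $\varphi_\infty^\sigma$ as $t\to\infty$.
\item If $\varphi_0$ is Lipschitz, then $\|\varphi^\sigma(.,t)-\varphi^\sigma_\infty\|_{L^1(\Omega)}=\Oc(t^{-1/q})$ for almost every $\sigma\in(-\sigma_0,\sigma_0)$.
\end{enumerate}
\end{Theorem}

\pf[Proof. Ad 1.] For every $\sigma\in(-1,1)$ we define
\[
\varphi_\infty^\sigma(x):=\limsup_{t\to\infty}\varphi^\sigma(x,t),\qquad I(\sigma;\varphi_0):=\int_\Omega\varphi_\infty^\sigma\,dx.
\]
We claim that
\begin{equation}\label{eq_order}
\varphi_\infty^{\sigma'}\leq\liminf_{t\to\infty}\varphi^{\sigma}(.,t)\qquad\text{whenever }-1<\sigma'<\sigma<1.
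\end{equation}
For $1$-Lipschitz $\varphi_0$ this follows from Lemma \ref{th_times} at the parameter $(\sigma+\sigma')/2$, from monotonicity in the parameter, and by letting $\delta\to0$. Recall here that $\sigma_0$ was arbitrary. By homogeneity and nonexpansiveness, \eqref{eq_order} extends to all $\varphi_0\in C(\Ob)$.

Let $\Sigma$ be the set of all $\sigma$ at which $I(.;\varphi_0)$ is discontinuous for some $\varphi_0\in C(\Ob)$. Each $I(.;\varphi_0)$ is nondecreasing, and
\[
|I(\sigma;\varphi_0)-I(\sigma;\tilde\varphi_0)|\leq|\Omega|\,\|\varphi_0-\tilde\varphi_0\|_{L^\infty}.
\]
So it suffices to let $\varphi_0$ run through a countable dense subset of $C(\Ob)$, and $\Sigma$ is at most countable. For $\sigma\notin\Sigma$, monotonicity gives
\begin{equation}\label{eq_cont}
\varphi_\infty^{\sigma\pm\delta}\to\varphi_\infty^\sigma\quad\text{almost everywhere as }\delta\to0.
\end{equation}
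By \eqref{eq_order} the upper and lower limits of $\varphi^\sigma(.,t)$ then agree almost everywhere. Convergence in $L^1$ follows because $\varphi^\sigma$ is bounded.

\pf[Ad 2.] We may assume that $\varphi_0$ is $1$-Lipschitz. Let $t$ be large and $\delta:=t^{-1/q}$. By Lemma \ref{th_times}, both $\varphi^\sigma(.,t)$ and $\varphi^\sigma_\infty$ lie between $\varphi_\infty^{\sigma-2\delta}-4\delta$ and $\varphi_\infty^{\sigma+2\delta}+4\delta$. So the claim holds at every $\sigma$ where the monotone function $I(.;\varphi_0)$ is differentiable.\qed

\section{Difference Estimate}\label{sec_diff}

Let $\varphi_0$ be $1$-Lipschitz. Theorem \ref{th_comp} determines $u^\eps(.,t)$ up to $\eps$ outside the set
\[
G_\delta(t):=\{\varphi^{\sigma+\delta}(.,t)>a-2\delta\}\cap\{\varphi^{\sigma-\delta}(.,t)<a+2\delta\}.
\]
We define $G_\delta(\infty)$ in the same way with $\varphi_\infty^{\sigma\pm\delta}$, and we put $V_\delta(t):=|G_\delta(t)|$. These sets increase with $\delta$. We need a bound for $V_\delta(t)$ that holds at every time.

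We call a level $a$ \emph{thin} if
\[
\sup_{r>0}\frac1r\,\big|\{|\varphi_0-a|<r\}\big|<\infty.
\]
Almost every level is thin, because $a\mapsto|\{\varphi_0<a\}|$ is differentiable almost everywhere. If $\varphi_0\in C^1(\Ob)$, then every regular value is thin.

\begin{Theorem}\label{th_diff}
Let $|\sigma|\leq\sigma_0$ and let $a$ be thin. Then for all sufficiently small $0<\delta\leq\lambda$
\begin{equation}\label{eq_diff}
\sup_{t\geq0}V_\delta(t)\leq C\lambda+\frac C{\lambda^2}\int_0^{\lambda^{-q}+1}V_{4\delta}(t)\,dt+V_{3\lambda}(\infty),
\end{equation}
where $C$ also depends on $\varphi_0$ and $a$.
\end{Theorem}

\pf First let $t\geq\lambda^{-q}$. Lemma \ref{th_times} gives $\varphi^{\sigma+\lambda}(.,t)\leq\varphi_\infty^{\sigma+3\lambda}+4\lambda$ and $\varphi^{\sigma-\lambda}(.,t)\geq\varphi_\infty^{\sigma-3\lambda}-4\lambda$. Hence $G_\delta(t)\subseteq G_\lambda(t)\subseteq G_{3\lambda}(\infty)$.

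For $t\leq\lambda^{-q}$ we use the two solutions
\begin{equation}\label{eq_upm}
u^\pm:=u[\sigma\pm2\delta,\,a\mp\ell,\,\delta],\qquad\ell\in[4\delta,5\delta].
\end{equation}
They satisfy $u^-\leq u^+$ and $P_\eps(u^\pm(.,0))\leq\eps^{-1}\int_\Omega\theta_0'((\varphi_0-a\pm\ell)/\eps)^2\,dx$. Since $\int_{|z|\geq\delta/\eps}\theta_0'^2\leq C\eps$, the average of the last expression over $\ell\in[4\delta,5\delta]$ is at most
\[
\frac C\delta\,\big|\{|\varphi_0-a|<6\delta\}\big|+\frac{C\eps}\delta\leq C.
\]
So we can fix $\ell$ such that $P_\eps(u^\pm(.,0))\leq C$ for both signs.

Let $g(t):=\int_\Omega\Psi(u^+(.,t))-\Psi(u^-(.,t))\,dx$. The Cauchy-Schwarz inequality and \eqref{eq_energy} give
\[
\int_0^\infty|g'|^2\,dt\leq2\sum_\pm\int_0^\infty\Big(\int_\Omega\frac{2f(u^\pm)}\eps\Big)\Big(\int_\Omega\eps|\partial_tu^\pm|^2\Big)dt\leq C.
\]
By Theorem \ref{th_comp} we have $u^+\geq1-\eps$ and $u^-\leq-1+\eps$ on $G_\delta(t)$. The same theorem and $u^-\le u^+$ show that
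\begin{equation}\label{eq_outside}
|u^\pm(.,t)-\sign(\varphi^\sigma(.,t)-a)|\leq\eps\qquad\text{outside }G_{4\delta}(t).
\end{equation}
Hence $cV_\delta(t)\leq g(t)\leq C(V_{4\delta}(t)+\delta)$. It remains to insert this into
\[
g(t)\leq\frac1{\lambda^2}\int_t^{t+\lambda^2}g+\lambda\,\|g'\|_{L^2(0,\infty)}.
\]
This proves \eqref{eq_diff}.\qed

\section{Convergence Result}\label{sec_conv}

Now $f$ is again a general potential. Let $|\sigma|\leq\sigma_0$, let $\varphi_0$ be $1$-Lipschitz and let $a\in\R$. Let $u^\eps$ solve \eqref{AC1}--\eqref{AC3}, where $u_0^\eps$ satisfies \eqref{eq_prep} with $\delta=\delta_\eps$ and $C_*\eps|\log\eps|\leq\delta_\eps\to0$. For instance one can take $u_0^\eps=\theta_0((\varphi_0-a)/\eps)$ and $\delta_\eps=C_*\eps|\log\eps|$. We set
\[
\chi:=\sign(\varphi^\sigma-a),\qquad\chi_\infty:=\sign(\varphi_\infty^\sigma-a).
\]

\begin{Theorem}\label{th_conv}
Let $\Sigma$ be the countable set of Theorem \ref{th_long}.
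\begin{enumerate}
\item Let $\sigma\notin\Sigma$. For all but countably many thin levels $a$ we have $\chi(.,t)\to\chi_\infty$ in $L^1(\Omega)$ as $t\to\infty$, and
\begin{equation}\label{eq_conv}
\lim_{\eps\to0}\ \sup_{t\geq0}\,\|u^\eps(.,t)-\chi(.,t)\|_{L^1(\Omega)}=0.
\end{equation}
In particular, if $u_\infty^\eps$ is any accumulation point of $u^\eps(.,t)$ as $t\to\infty$, then $u_\infty^\eps\to\chi_\infty$ in $L^1(\Omega)$ as $\eps\to0$.
\item There is $\kappa>0$, depending only on $\Omega$ and $\sigma_0$, such that for almost every $(\sigma,a)\in(-\sigma_0,\sigma_0)\times\R$
\[
\sup_{t\geq0}\,\|u^\eps(.,t)-\chi(.,t)\|_{L^1(\Omega)}=\Oc(\delta_\eps^\kappa)\qquad\text{as }\eps\to0.
\]
\item In the situation of 1., $\chi_\infty$ agrees almost everywhere with a locally constant function on $\Omega\setminus\Gamma$. Here $\Gamma\subseteq\Omega$ is relatively closed, possibly empty, and is a smooth embedded stable minimal hypersurface outside a closed set of Hausdorff dimension at most $N-8$. The latter set is empty for $N\leq7$.
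\end{enumerate}
\end{Theorem}

\begin{Remark}\upshape
\begin{enumerate}
\item The proof of 1.\ uses only that $I(.;\varphi_0)$ is continuous at $\sigma$ for the given $\varphi_0$. So it also applies to $\sigma\in\Sigma$, provided the final state of the level set solution depends continuously on the angle.
\item On bounded time intervals no angle has to be excluded. By Theorem \ref{th_comp}, $u^\eps\to\chi$ locally uniformly on $\{\varphi^\sigma\neq a\}$ for every $\sigma$ and $a$.
\item Stability in 3.\ refers to variations with compact support in $\Omega$. We make no claim about regularity at $\partial\Omega$.
\end{enumerate}
\end{Remark}

\pf By Theorem \ref{th_comp},
\begin{equation}\label{eq_L1}
\|u^\eps(.,t)-\chi(.,t)\|_{L^1(\Omega)}\leq2V_{\delta_\eps}(t)+\eps|\Omega|\qquad\text{for all }t\geq0.
\end{equation}

\pf[Ad 1.] We discard the countably many $a$ for which $\{\varphi^\sigma=a\}$ has positive measure in $\Omega\times(0,\infty)$ or $\{\varphi_\infty^\sigma=a\}$ has positive measure in $\Omega$. For the other levels, $\chi(.,t)\to\chi_\infty$ by Theorem \ref{th_long}. Since $\varphi^{\sigma\pm\delta}\to\varphi^\sigma$ locally uniformly, the integral in \eqref{eq_diff} tends to zero as $\delta\to0$ with $\lambda$ fixed. By \eqref{eq_cont}, $V_{3\lambda}(\infty)\to0$ as $\lambda\to0$. Hence
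\begin{equation}\label{eq_V0}
\lim_{\delta\to0}\ \sup_{t\geq0}V_\delta(t)=0,
\end{equation}
and \eqref{eq_L1} gives \eqref{eq_conv}. The last assertion follows by letting $t\to\infty$.

\pf[Ad 2.] We now regard $V_\delta(t)$ as a function of $(\sigma,a)$. For $t\in[0,\infty]$, Fubini's theorem gives
\[
\int_{-\sigma_0}^{\sigma_0}\!\int_\R V_\delta(t)\,da\,d\sigma=\int_\Omega\int_{-\sigma_0}^{\sigma_0}\big(\varphi^{\sigma+\delta}(x,t)-\varphi^{\sigma-\delta}(x,t)+4\delta\big)\,d\sigma\,dx\leq C\delta.
\]
Here we used that the inner integral telescopes and that all $\varphi^\sigma$ take values in $[\min\varphi_0,\max\varphi_0]$.

Let $\delta_j:=2^{-j}$ and $\lambda_j:=\delta_j^{1/(q+3)}$, and for large $j$ put
\[
X_j(\sigma,a):=\frac1{\lambda_j^2}\int_0^{\lambda_j^{-q}+1}V_{4\delta_j}(t)\,dt+V_{3\lambda_j}(\infty).
\]
Then $\iint X_j\leq C(\lambda_j^{-q-2}\delta_j+\lambda_j)\leq C\lambda_j$. So $\sum_j\lambda_j^{-1/2}X_j$ is integrable, and hence finite for almost every $(\sigma,a)$. If moreover $a$ is thin, then \eqref{eq_diff} gives $\sup_tV_{\delta_j}(t)=\Oc(\lambda_j^{1/2})$. Since $V_\delta$ is monotone in $\delta$, the claim follows from \eqref{eq_L1} with $\kappa:=1/(2q+6)$.

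\pf[Ad 3.] We use the solutions $u^\pm$ of \eqref{eq_upm}, which belong to the quartic potential. Along a common sequence of times they converge to stationary solutions $v^-\leq v^+$ with $P_\eps(v^\pm)\leq C$. By \eqref{eq_outside} and \eqref{eq_V0}, $v^\pm\to\chi_\infty$ in $L^1(\Omega)$ as $\delta\to0$.

The functions $v^-$ and $v^+$ are a subsolution and a supersolution of the stationary problem with parameter $\sigma$. So a minimizer $v$ of $E_\eps$ among all functions between $v^-$ and $v^+$ solves that problem, and $P_\eps(v)\leq C$. If $v^-<v<v^+$ in $\Omega$, then $v$ is stable under compactly supported variations. Otherwise $v$ equals $v^-$ or $v^+$ by the strong maximum principle. Then the two boundary conditions force $F(v)=\partial_\nu v=0$ on $\partial\Omega$. By Hopf's lemma $v\equiv1$ or $v\equiv-1$, and $v$ is again stable.

We now use the following theorem of Tonegawa and Wickramasekera \cite{TW}, which builds on Hutchinson, Tonegawa \cite{HT} and, for $N=2$, on Tonegawa \cite{Ton}. Uniformly bounded stable solutions with bounded $P_\eps$ and $\eps\to0$ have a subsequence that converges locally uniformly to $\pm1$ outside a set $\Gamma$ with the properties stated in 3. Since $v\to\chi_\infty$ in $L^1(\Omega)$, this proves the claim.\qed

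Finally we show that $\Sigma$ can be nonempty and that \eqref{eq_conv} can then fail for a whole interval of levels. The geometry is of the type studied in \cite{AFK}.

\begin{Proposition}\label{th_ex}
Let $\Omega$ be convex with $\Omega\cap\{|x_1|<2\}=(-2,2)\times\Omega'$ for some nonempty $\Omega'\subseteq\R^{N-1}$. Let $\sigma=0$, $\varphi_0(x):=\max\{-1,\min\{1,x_1\}\}$ and $u_0^\eps:=\theta_0((\varphi_0-a)/\eps)$. Then \eqref{eq_conv} holds for at most one $a\in(-1,1)$. In particular $0\in\Sigma$.
\end{Proposition}

\pf Every smooth nondecreasing function of $x_1$ whose derivative is supported in $(-2,2)$ is a stationary solution of \eqref{eq_LS}. By approximation so is $\varphi_0$. Hence $\chi=\sign(x_1-a)$ for $|a|<1$.

Suppose that \eqref{eq_conv} holds for two levels $a_1<a_2$ in $(-1,1)$. Fix a small $\eps$ and let $t\to\infty$ along a common sequence. We obtain stationary solutions $v_1\geq v_2$ that are $L^1$-close to $\sign(x_1-a_1)$ and $\sign(x_1-a_2)$. They are distinct, so $v_1>v_2$ on $\Ob$, and no constant lies between them.

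By Casten, Holland \cite{CH} and Matano \cite{Mat}, the linearization at a nonconstant stationary solution of the Neumann problem in a convex domain has a negative first eigenvalue. Its first eigenfunction is positive, so neither $v_1$ nor $v_2$ minimizes $E_\eps$ among the functions between them. A minimizer is therefore a solution lying strictly between $v_2$ and $v_1$ on $\Ob$. It is nonconstant and has nonnegative second variation, which contradicts \cite{CH,Mat}.

Since every $a\in(-1,1)$ is thin, Theorem \ref{th_conv} gives $0\in\Sigma$.\qed

\end{document}
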